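\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\MA}{\mathrm{MA}}

\numberwithin{equation}{section}

\begin{document}

\title[Convergence of weak K\"ahler-Ricci flows]{A short proof of the convergence of weak K\"ahler-Ricci flows on abundant minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setcounter{tocdepth}{1}

\begin{abstract}
Eyssidieux, Guedj and Zeriahi proved that the normalized K\"ahler-Ricci flow on a compact K\"ahler variety with canonical singularities and semi-ample canonical bundle converges to the canonical current of Song and Tian, provided the fiberwise Ricci-flat metric is generically smooth.

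We give a short proof that makes no use of this metric. It removes the smoothness hypothesis, covers klt pairs, and shows that the potentials converge uniformly on the whole variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact K\"ahler manifold with semi-ample canonical bundle, and let $j:X\to J$ be its Iitaka fibration. The normalized K\"ahler-Ricci flow
$$
\frac{\partial \omega_t}{\partial t}=-\mathrm{Ric}(\omega_t)-\omega_t
$$
then exists for all times \cite{TZ06}. Song and Tian \cite{ST07,ST12} showed that it converges to a current $T_{can}=j^*\theta_{can}$, where $\theta_{can}$ is a twisted K\"ahler-Einstein metric on $J$ that does not depend on the initial metric.

Minimal models are usually singular. The flow still makes sense on them \cite{ST17,BG13,EGZ16,GLZ20}, and Eyssidieux, Guedj and Zeriahi conjectured that it still converges to $T_{can}$ \cite[Conjecture B]{EGZ18}. Their main result \cite[Theorem D]{EGZ18} establishes this for varieties with canonical singularities, under the assumption that the semi-flat current is smooth on a non-empty Zariski open set. (This current is obtained by putting together the singular Ricci-flat metrics of the fibers of $j$.) The convergence they obtain for the potentials is locally uniform on a Zariski open set.

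We prove the following statement, which contains both their theorem and their conjecture.

\medskip
\noindent {\bf Theorem A.}
{\it
Let $(X,\Delta)$ be a compact K\"ahler klt pair such that $K_X+\Delta$ is semi-ample, and let $\omega_0$ be a K\"ahler form on $X$. Let $\omega_t=\theta_t+dd^c\f_t$ be the normalized K\"ahler-Ricci flow starting from $\omega_0$, or from any positive current with continuous potentials in $\{\omega_0\}$.

Then $\omega_t$ converges to $T_{can}=\chi+dd^c\f_\infty$ as $t\to+\infty$. More precisely, $\f_t$ converges to $\f_\infty$ uniformly on $X$.
}
\medskip

The forms $\chi$, $\theta_t$ and the normalization of the potentials are the usual ones, recalled in sections \ref{sec:setting} and \ref{sec:weak}. The proof applies to every weak solution in the sense of Definition \ref{def:weak}, and so to the viscosity solutions studied in \cite{EGZ18}. The Kodaira dimension $\kappa$ is arbitrary, $0\le\kappa\le n=\dim X$.

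\smallskip

The cases $\kappa=0$ and $\kappa=n$ go back to \cite{Cao85,Tsu88,TZ06}, and were extended to singular varieties in \cite{ST17,EGZ16,GLZ20}. For $0<\kappa<n$ and $X$ smooth, much finer results are now available: the metrics converge away from the singular fibers, locally uniformly \cite{TWY18} and even smoothly \cite{HLT25}; they converge in the Gromov-Hausdorff sense \cite{LTZ26}; and their scalar curvature converges \cite{ZZ26}. These works build on the convergence of the potentials.

The proofs of that convergence known to us, for $0<\kappa<n$, follow \cite{ST12}: one compares the flow with barriers made from the potentials of $T_{can}$ and of the semi-flat current. Both potentials must then be smooth on a large open set. For singular $X$, the smoothness of the first is obtained in \cite{EGZ18} from Hodge theory and covering constructions, and that of the second is the assumption mentioned above. The argument of \cite{EGZ18} also requires uniform estimates along the flow and a viscosity comparison principle on manifolds with boundary.

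\smallskip

We use none of these ingredients. Our barriers are made from the solutions of a family of elliptic equations, and the main step is the following result. Here $v$ is the adapted measure of the pair, and $c>0$ is the constant defined in \eqref{eq:c}.

\medskip
\noindent {\bf Theorem B.}
{\it
In the setting of Theorem A, let $u_\e$, $0<\e\le 1$, be the bounded $(\chi+\e\omega_0)$-psh solution of
$$
(\chi+\e\omega_0+dd^cu_\e)^n=c\,\e^{n-\kappa}e^{u_\e}v .
$$
Then $u_\e$ converges to $\f_\infty$ uniformly on $X$ as $\e\to0$.
}
\medskip

The reason why the semi-flat current can be avoided is that any cluster point $u$ of $(u_\e)$ is constant along the fibers. It therefore cannot distinguish two measures with the same push-forward to $J$, and one integration by parts gives
$$
\int (u-\f_\infty)(e^u-e^{\f_\infty})\,v\le 0 .
$$
Hence $u=\f_\infty$. Theorem A follows because, on a late time interval $[s,s+\tau]$, the functions $(1-e^{-t})u_\e$ with $\e=e^{-s\pm\tau}$ are a supersolution and a subsolution of the flow, up to an error $O(\tau)$. They are smooth on the regular locus, so they can be inserted directly in the definition of a viscosity solution.

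\smallskip

The equation of Theorem B is that of the continuity method of La Nave and Tian \cite{LT16}. For smooth $X$ its collapsing limit was studied in \cite{FGS20}; see \cite{Tos10,DGG23} for the Ricci-flat analogue. Our identification of the limit is an instance of the monotonicity method of Minty \cite{Min62} and Browder. To pass from $L^1$ to uniform convergence we use a stability argument in the spirit of Ko{\l}odziej \cite{Kol03}, with an auxiliary equation as in \cite{GLZ18}. The factor $1-e^{-t}$ and the use of an ordinary differential equation in the barriers are taken from \cite{ST12,EGZ18}, and the treatment of the singular locus is Tsuji's trick \cite{Tsu88}.

\smallskip

Section \ref{sec:can} recalls the construction of $T_{can}$ and states the results of elliptic pluripotential theory that we quote. We prove {\it Theorem B} in section \ref{sec:ell} and {\it Theorem A} in section \ref{sec:flow}. No result of \cite{EGZ18} is used.

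\section{The canonical current} \label{sec:can}

\subsection{Setting} \label{sec:setting}

Let $(X,\Delta)$ be a compact connected K\"ahler klt pair of dimension $n\geq 1$, with $K_X+\Delta$ semi-ample. Its Iitaka fibration $j:X\to J$ is a surjective map with connected fibers onto a normal projective variety of dimension $\kappa$, and $K_X+\Delta\sim_\Q j^*A$ with $A$ ample. We fix a K\"ahler form $\omega_J\in c_1(A)$ and set
$$
\chi=j^*\omega_J,\qquad m=n-\kappa,\qquad \Omega=X^{reg}\setminus \mathrm{Supp}\,\Delta .
$$
A hermitian metric on $K_X+\Delta$ with curvature $\chi$ determines an adapted measure $v$ \cite[section 6]{EGZ09}. On $\Omega$ this is a smooth positive volume form with $\mathrm{Ric}(v)=-\chi$.

We work on a log resolution $\pi:Z\to X$, obtained by blow-ups, which is an isomorphism over $\Omega$ and such that $Z\setminus\Omega=\bigcup E_i$ is a simple normal crossing divisor. We write $\omega=\pi^*\omega_0$, and keep the letters $j,\chi,v$ for the corresponding objects on $Z$. The fibers $Z_y$ of $j:Z\to J$ are connected. Fix a K\"ahler form $\omega_Z\ge\chi+\omega$ and a smooth volume form $dV$ on $Z$. The klt condition means that
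$$
v=f\,dV,\qquad f=e^{\text{smooth}}\prod|s_i|^{2a_i},\qquad a_i>-1,
$$
where $s_i$ is a defining section of $E_i$. We fix $p>1$ such that $f\in L^p(dV)$.

There are small rational numbers $b_i>0$ for which $\{\omega\}-\sum b_i\{E_i\}$ is a K\"ahler class. For suitable hermitian metrics, the function $\rho=\sum b_i\log|s_i|^2$ is thus smooth on $\Omega$ and satisfies
\begin{equation} \label{eq:rho}
\rho\le 0,\qquad \omega+dd^c\rho\ge0,\qquad \rho\to-\infty \text{ along } Z\setminus\Omega .
\end{equation}
Moreover $\omega+dd^c\rho$ is a K\"ahler current, so $\Omega$ lies in the ample locus of $\chi+\e\omega$ for every $\e>0$.

Let $J^0\subset J^{reg}$ be a dense Zariski open set over which $j:Z\to J$ is a submersion, and put $Z^0=j^{-1}(J^0)$. The numbers
\begin{equation} \label{eq:c}
V=\int_{Z_y}\omega^m>0 \qquad\text{and}\qquad c=\binom{n}{\kappa}V
\end{equation}
do not depend on $y\in J^0$. (The normalization of \cite{EGZ18} is $V=1$.)

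\subsection{Tools from pluripotential theory}

The following basic facts can be found in \cite{GZ17}. Two quasi-psh functions that satisfy an inequality almost everywhere satisfy it everywhere. The $\omega_Z$-psh functions with supremum $0$ form a compact subset of $L^r(dV)$ for each $1\le r<\infty$. By H\"older's inequality, there is thus a constant $C$ such that
\begin{equation} \label{eq:mean}
\int_Z\big(\sup_Zu-u\big)\,v\le C \qquad\text{for all } u\in PSH(Z,\omega_Z).
\end{equation}
Hartogs' lemma says that if $\omega_Z$-psh functions $u_k$ converge in $L^1$ to a continuous function $u$, then $\limsup_k\sup_Z(u_k-u)\le0$.

Let $\theta$ be a smooth closed semi-positive $(1,1)$-form, and write $\theta_u=\theta+dd^cu$. If $u,w$ are bounded $\theta$-psh functions, the Bedford-Taylor products $\theta_u^k\wedge\theta_w^{n-k}$ put no mass on proper analytic subsets. Integration by parts gives
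\begin{equation} \label{eq:mono}
\int_Z(u-w)(\theta_u^n-\theta_w^n)=-\sum_{k=0}^{n-1}\int_Zd(u-w)\wedge d^c(u-w)\wedge\theta_u^k\wedge\theta_w^{n-1-k}\le0,
\end{equation}
and the comparison principle reads
\begin{equation} \label{eq:comp}
\int_{\{u<w\}}\theta_w^n\le\int_{\{u<w\}}\theta_u^n .
\end{equation}

We also quote two standard theorems on Monge-Amp\`ere equations.

\begin{theo} \label{thm:tools}
Let $\theta$ be a smooth closed $(1,1)$-form on $Z$ such that $0\le\theta\le\omega_Z$ and $\int_Z\theta^n>0$. Let $0\le g\in L^p(dV)$, with $\int_Zg\,dV>0$.
\begin{enumerate}
\item There is a unique bounded $\theta$-psh function $u$ with $\theta_u^n=e^ug\,dV$.
\item If $g$ is a constant multiple of $f$ and $\Omega$ lies in the ample locus of $\theta$, this function is smooth on $\Omega$.
\item If $w$ is a bounded $\theta$-psh function with $\theta_w^n=\big(\int_Z\theta^n\big)\,g\,dV$, then $\sup_Zw-\inf_Zw$ is bounded by a constant that depends only on $(Z,\omega_Z,dV)$, on $p$ and on an upper bound for $\|g\|_{L^p}$.
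\end{enumerate}
\end{theo}

Item (1) is proved in \cite{EGZ09}; see also \cite[Theorem B]{GL23}. Item (2) is the regularity theorem for singular K\"ahler-Einstein metrics \cite{EGZ09,Pau08}, \cite[Appendix B]{BBEGZ}. We apply it to one form $\theta$ at a time, and need no uniformity in it. Item (3) is Ko{\l}odziej's estimate \cite{Kol98}, in the uniform version of \cite{EGZ08,DP10}. The statement above is \cite[Theorem A]{DGG23}, whose hypothesis (H1) holds with constants independent of $\theta$ because $PSH(Z,\theta)\subset PSH(Z,\omega_Z)$.

\begin{theo}[\cite{EGZ09,CGZ13}] \label{thm:base}
Let $J$ be a normal projective variety of dimension $\kappa$ with a Hodge form $\omega_J$. Let $0\le F\in L^{r}(\omega_J^\kappa)$, where $r>1$ and $\int_JF\omega_J^\kappa>0$. Then the equation $(\omega_J+dd^c\p)^\kappa=e^\p F\omega_J^\kappa$ has a unique bounded $\omega_J$-psh solution, and this solution is continuous.
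\end{theo}

\subsection{The equation on the base}

The next lemma is known \cite{ST12,EGZ18}. It serves only to define $T_{can}$, and we include a proof for completeness.

\begin{lem}
One has $j_*v=F\omega_J^\kappa$ with $F\in L^{1+\delta}(\omega_J^\kappa)$ for some $\delta>0$.
\end{lem}

\begin{proof}
Write $\chi^\kappa\wedge\omega^m=D\,dV$, so that $D>0$ on $Z^0\cap\Omega$. Locally on $Z$, each of $\chi$ and $\omega$ is comparable to the pull-back of a euclidean form by a holomorphic map. Hence $D$ is locally comparable to a sum of squared moduli of holomorphic functions, not all zero, and $D^{-a}$ is integrable for small $a>0$.

Fubini's theorem gives $F(y)=\int_{Z_y}(f/D)\,\omega^m$ for almost every $y\in J^0$. Jensen's inequality on the fibers yields
$$
\int_JF^{1+\delta}\omega_J^\kappa\le V^\delta\int_Z(f/D)^{1+\delta}\chi^\kappa\wedge\omega^m=V^\delta\int_Zf^{1+\delta}D^{-\delta}dV ,
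$$
and the last integral is finite for small $\delta$ by H\"older's inequality.
\end{proof}

\begin{defi}
Let $\p$ be the continuous $\omega_J$-psh solution of
$$
(\omega_J+dd^c\p)^\kappa=e^\p j_*v .
$$
We set $\theta_{can}=\omega_J+dd^c\p$, $\f_\infty=\p\circ j$ and $T_{can}=\chi+dd^c\f_\infty$.
\end{defi}

When $\kappa=0$ the variety $J$ is a point, and this means $\f_\infty=-\log v(Z)$. The following lemma is all that we shall use about the equation satisfied by $\p$.

\begin{lem} \label{lem:nu}
The measure $\nu=V^{-1}T_{can}^\kappa\wedge\omega^m$ is absolutely continuous with respect to $dV$, and
$$
j_*\nu=j_*(e^{\f_\infty}v).
$$
\end{lem}

\begin{proof}
Since $\f_\infty$ is bounded, $\nu$ is carried by $Z^0$. For a test function $\xi$ on $Z^0$,
$$
\int_{Z^0}\xi\,d\nu=\int_{J^0}\left(\frac1V\int_{Z_y}\xi\,\omega^m\right)\theta_{can}^\kappa .
$$
Indeed this is Fubini's theorem when $\p$ is smooth. The general case follows by regularizing the local potentials of $\theta_{can}$ on $J^0$ and using the Bedford-Taylor convergence theorem. Thus $\nu=V^{-1}(e^\p F)\circ j\;\chi^\kappa\wedge\omega^m$, and $j_*\nu=\theta_{can}^\kappa=e^\p j_*v$.
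\end{proof}

\section{The collapsing elliptic equations} \label{sec:ell}

For $0<\e\le1$ and $u$ a bounded $(\chi+\e\omega)$-psh function on $Z$, set
$$
\MA_\e(u)=\frac{(\chi+\e\omega+dd^cu)^n}{c\,\e^m}.
$$
Because $\chi^{\kappa+1}=0$, the total mass $M_\e$ of this measure is a polynomial in $\e$ with non-negative coefficients. Its constant term is
$$
M_0=V^{-1}\int_Z\chi^\kappa\wedge\omega^m=\nu(Z)>0 .
$$
Expanding $(T_{can}+\e\omega)^n$ and keeping the term of degree $\kappa$ in $T_{can}$, we see that
\begin{equation} \label{eq:nu}
\MA_\e(\f_\infty)-\nu \ \text{ is a positive measure of mass } M_\e-M_0=O(\e).
\end{equation}
By Theorem \ref{thm:tools}, the equation of Theorem B,
$$
\MA_\e(u_\e)=e^{u_\e}v,
$$
has a unique bounded solution, which is smooth on $\Omega$.

\subsection{Uniform bounds}

\begin{lem} \label{lem:bound}
There is $C_0>0$ with the following property. If $0<\e\le1$, $g\ge f$ and $\|g\|_{L^p}\le\|f\|_{L^p}+1$, then the bounded solution of $\MA_\e(w)=e^wg\,dV$ satisfies $|w|\le C_0$. In particular $|u_\e|\le C_0$.
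\end{lem}

\begin{proof}
We have $\int_Ze^wv\le M_\e\le M_1$. Jensen's inequality then bounds $\int_Zw\,v$ from above, and \eqref{eq:mean} bounds $\sup_Zw$ from above. The density $M_\e^{-1}e^wg$ is therefore bounded in $L^p$, so Theorem \ref{thm:tools}(3) bounds the oscillation of $w$. Finally $M_0\le M_\e\le e^{\sup w}\int_Zg\,dV$ bounds $\sup_Zw$ from below.
\end{proof}

\subsection{Identification of the limit}

\begin{prop} \label{pro:L1}
The functions $u_\e$ converge to $\f_\infty$ in $L^1(dV)$ as $\e\to0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:bound} and compactness, it is enough to consider a sequence $\e\to0$ along which $u_\e$ converges, in $L^1$ and almost everywhere, to a bounded $\chi$-psh function $u$, and to prove that $u=\f_\infty$.

For $y\in J^0$ the form $\chi$ vanishes on the compact connected manifold $Z_y$. So $u_{|Z_y}$ is psh, hence constant. On $Z^0$ the function $u-\f_\infty$ is thus the pull-back of a bounded Borel function on $J^0$, and Lemma \ref{lem:nu} gives
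\begin{equation} \label{eq:same}
\int_Z(u-\f_\infty)\,d\nu=\int_Z(u-\f_\infty)\,e^{\f_\infty}v .
\end{equation}
On the other hand, \eqref{eq:mono} and \eqref{eq:nu} yield
$$
\int_Z(u_\e-\f_\infty)\,e^{u_\e}v\le\int_Z(u_\e-\f_\infty)\,\MA_\e(\f_\infty)=\int_Z(u_\e-\f_\infty)\,d\nu+O(\e).
$$
Both $v$ and $\nu$ are absolutely continuous, so we may let $\e\to0$ by dominated convergence. Combining the result with \eqref{eq:same}, we get
$$
\int_Z(u-\f_\infty)\big(e^u-e^{\f_\infty}\big)\,v\le0 .
$$
The integrand is positive wherever $u\ne\f_\infty$. Hence $u=\f_\infty$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem B}

Since $\f_\infty$ is continuous, Proposition \ref{pro:L1} and Hartogs' lemma give
$$
\limsup_{\e\to0}\ \sup_Z\,(u_\e-\f_\infty)\le0 .
$$

For the lower bound, note that $|\f_\infty|\le C_0$ by Proposition \ref{pro:L1}. Fix $0<\delta<1$ and set
$$
B_\e=\{u_\e<\f_\infty-\delta\},\qquad N=2\delta^{-n}e^{2C_0}.
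$$
The volume of $B_\e$ tends to zero, so $\|N\mathbf 1_{B_\e}f\|_{L^p}\le1$ for all small $\e$. For such $\e$, the bounded solution of
$$
\MA_\e(w)=e^w(1+N\mathbf 1_{B_\e})\,v
$$
satisfies $|w|\le C_0$ by Lemma \ref{lem:bound}. Consider the $(\chi+\e\omega)$-psh function
$$
\phi=(1-\delta)\f_\infty+\delta w-(2C_0+1)\delta .
$$
It satisfies $\f_\infty-(4C_0+1)\delta\le\phi\le\f_\infty-\delta$. In particular the set $U=\{u_\e<\phi\}$ is contained in $B_\e$. On $B_\e$ we have
$$
\MA_\e(\phi)\ge\delta^n\MA_\e(w)\ge\delta^ne^{-C_0}Nv=2e^{C_0}v\ge2\,\MA_\e(u_\e).
$$
Together with \eqref{eq:comp}, this forces $\int_U\MA_\e(u_\e)=0$, that is $v(U)=0$. Thus $u_\e\ge\phi$ almost everywhere, hence everywhere. We have shown that
$$
u_\e\ge\f_\infty-(4C_0+1)\delta
$$
on $Z$ for all small $\e$. As $\delta$ is arbitrary, Theorem B is proved. \qed

\section{Long term behaviour of the flow} \label{sec:flow}

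\subsection{Weak solutions} \label{sec:weak}

Set
$$
\lambda_t=1-e^{-t},\qquad \theta_t=\lambda_t\chi+e^{-t}\omega .
$$
The normalized K\"ahler-Ricci flow of the pair $(X,\Delta)$ is the family of currents $\omega_t=\theta_t+dd^c\f_t$, where $\f$ solves
\begin{equation} \label{eq:flow}
(\theta_t+dd^c\f_t)^n=c\,e^{-mt}e^{\dot\f_t+\f_t}v .
\end{equation}
Changing the constant $c$ would only add a multiple of $\lambda_t$ to $\f_t$. For a real $(1,1)$-form $\alpha$, we write $\alpha_+=\alpha$ where $\alpha\ge0$, and $\alpha_+=0$ elsewhere.

\begin{defi} \label{def:weak}
A weak solution of \eqref{eq:flow} is a continuous function $\f$ on $]0,+\infty[\times\Omega$, bounded on $I\times\Omega$ for every compact interval $I\subset\,]0,+\infty[$, with the following properties. Let $q$ be a smooth function near a point $P=(t_0,x_0)$, with $q(P)=\f(P)$.
\begin{enumerate}[(i)]
\item If $q\ge\f$ near $P$, then $(\theta_t+dd^cq)^n\ge c\,e^{-mt}e^{\dot q+q}v$ at $P$.
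\item If $q\le\f$ near $P$, then $(\theta_t+dd^cq)_+^n\le c\,e^{-mt}e^{\dot q+q}v$ at $P$.
\end{enumerate}
\end{defi}

In case (i) the form $\theta_t+dd^cq$ is automatically positive at $P$. Indeed, one may add to $q$ any semi-positive hermitian quadratic form centered at $x_0$. If there were a non-positive eigenvalue, this would allow us to make the left-hand side of (i) vanish, whereas the right-hand side is positive.

Conditions (i) and (ii) say that $\f$ is a viscosity solution on $\Omega$, so the flows of \cite{EGZ16,EGZ18} are weak solutions. So are the flows constructed in \cite{ST17,BG13} from continuous initial potentials, which are bounded on finite time intervals and smooth on $]0,+\infty[\times\Omega$. We shall need neither the initial condition nor uniqueness.

From now on $\f$ is a weak solution, and we set
$$
d(t)=\sup_\Omega|\f_t-\lambda_t\f_\infty| .
$$
This function is bounded on compact subintervals of $]0,+\infty[$.

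\subsection{Barriers on short time intervals}

\begin{prop} \label{pro:step}
Let $\tau>0$, and let $s\ge\tau$ be such that $\lambda_s>e^{-\tau}$. Set
$$
\e_\pm=e^{-s\pm\tau},\qquad u_\pm=u_{\e_\pm},\qquad r(s)=\max_\pm\ \sup_Z|u_\pm-\f_\infty| .
$$
Then
$$
d(s+\tau)\le e^{-\tau}d(s)+3n\tau(1-e^{-\tau})+2r(s).
$$
\end{prop}

\begin{proof}
{\it Step 1. The barriers.} Put $T=s+\tau$. For $t\in[s,T]$ we have $e^{-\tau}<\lambda_t<1$, hence $\lambda_t\e_-<e^{-t}<\lambda_t\e_+$. For all small $\delta>0$ we therefore have
\begin{equation} \label{eq:room}
\lambda_t\e_-\le e^{-t}-\delta,\qquad e^{-t}+\delta\le\lambda_t\e_+\qquad\text{on }[s,T].
\end{equation}
The forms $\beta_\pm=\lambda_t(\chi+\e_\pm\omega+dd^cu_\pm)$ are smooth and positive on $\Omega$. By the equation for $u_\pm$,
\begin{equation} \label{eq:beta}
\beta_\pm^n=c\,e^{-mt}e^{u_\pm+b_\pm(t)}v,\qquad b_\pm(t)=n\log\lambda_t+m(t-s\pm\tau),
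\end{equation}
and $|b_\pm|\le3n\tau$ on $[s,T]$. Define smooth functions on $[s,T[\times\Omega$ by
$$
q_\pm=\lambda_tu_\pm\pm\big(a(t)-\delta\rho\big),
$$
where
$$
a(t)=e^{s-t}\big(d(s)+r(s)\big)+3n\tau(1-e^{s-t})+\frac{\delta}{T-t}.
$$
Since $dd^c\rho\ge-\omega$, the inequalities \eqref{eq:room} give
\begin{equation} \label{eq:space}
\theta_t+dd^cq_+\le\beta_+,\qquad \theta_t+dd^cq_-\ge\beta_- .
\end{equation}
Since $\dot\lambda_t+\lambda_t=1$, $a'+a>3n\tau$ and $\rho\le0$, we also have
\begin{equation} \label{eq:time}
\dot q_++q_+>u_++b_+,\qquad \dot q_-+q_-<u_-+b_- .
\end{equation}

\smallskip

{\it Step 2. We claim that $q_-\le\f\le q_+$ on $[s,T[\times\Omega$.} These inequalities hold at $t=s$, because $a(s)\geq d(s)+r(s)$. They also hold outside a compact subset of $[s,T[\times\Omega$: the functions $\f$ and $u_\pm$ are bounded, while $a(t)-\delta\rho(x)$ tends to $+\infty$ when $t\to T$ or when $x$ approaches $Z\setminus\Omega$, by \eqref{eq:rho}.

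Suppose that $\f-q_+$ is positive somewhere. It then attains a maximum $\mu>0$ at a point $P$ of $]s,T[\times\Omega$, and (i) applies to $q_++\mu$. At $P$ the form $\theta_t+dd^cq_+$ is positive, so \eqref{eq:space}, \eqref{eq:time} and \eqref{eq:beta} give
$$
\beta_+^n\ge(\theta_t+dd^cq_+)^n\ge c\,e^{-mt}e^{\dot q_++q_++\mu}v>\beta_+^n ,
$$
a contradiction. In the same way, if $q_--\f$ has a maximum $\mu>0$, then (ii) applies to $q_--\mu$ and gives, at the maximum point,
$$
\beta_-^n\le(\theta_t+dd^cq_-)_+^n\le c\,e^{-mt}e^{\dot q_-+q_--\mu}v<\beta_-^n .
$$
This proves the claim.

\smallskip

{\it Step 3.} By the claim, $|\f_t-\lambda_t\f_\infty|\le r(s)+a(t)-\delta\rho$ on $[s,T[\times\Omega$. At each point of $\Omega$, let first $\delta\to0$ and then $t\to T$. This yields the stated inequality.
\end{proof}

\subsection{Proof of Theorem A}

Fix $\tau>0$. By Theorem B, $r(s)\to0$ as $s\to+\infty$. We can thus choose $s_0$ so large that, for all $s\ge s_0$, Proposition \ref{pro:step} applies and $2r(s)\le n\tau(1-e^{-\tau})$. Then
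$$
d(s+\tau)-4n\tau\le e^{-\tau}\big(d(s)-4n\tau\big)\qquad\text{for } s\ge s_0 .
$$
By induction, $d(s+k\tau)\le4n\tau+e^{-k\tau}d(s)$ for all $k\in\N$. Since $d$ is bounded on $[s_0,s_0+\tau]$, we obtain
$$
\limsup_{t\to+\infty}d(t)\le4n\tau .
$$
As $\tau$ is arbitrary and $\lambda_t\to1$, the functions $\f_t$ converge to $\f_\infty$ uniformly on $\Omega$.

Finally, the potential of the current $\omega_t$ is the $\theta_t$-psh extension of $\f_t$, whose value at any point is the upper limit of its values on $\Omega$. Since $\f_\infty$ is continuous, the convergence is uniform on all of $X$. In particular $\f_t\to\f_\infty$ in capacity, and $\omega_t=\theta_t+dd^c\f_t$ converges to $T_{can}$ in the sense of currents. \qed

\begin{rem}
The proof gives no rate of convergence. It also gives no information on the regularity of $\theta_{can}$ or of the semi-flat current, which are the subjects of \cite[Theorem A and Conjecture C]{EGZ18}. What it shows is that the convergence of the flow does not depend on these questions.
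\end{rem}

\end{document}
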